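\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\artanh}{artanh}

\title{Fronts behind a slow parameter ramp: locating the interface with a Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goh, Kaper, Scheel, and Vo showed that a ramp of slope $\eps$, moving with speed $c\in(0,2)$ through the Allen-Cahn equation, carries a monotone front whose interface trails the onset of absolute instability by a parameter distance of order $\eps^{2/3}$. Their proof uses Fenichel theory, invariant foliations, and the blow-up analysis of a fold. We give a short proof that uses only the maximum principle and Wronskians. The front is obtained by monotone iteration, and a single Wronskian identity places its interface within a bounded distance of the first zero of an Airy function. This also improves the remainder in the interface expansion from $\mc{O}(\eps\ln\eps)$ to $\mc{O}(\eps)$. For stationary ramps, the same construction and one barrier function give the approximation by the Hastings-McLeod solution, with error $\mc{O}(\eps^{5/3})$ in place of $\mc{O}(\eps^{2/3})$.
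\end{abstract}

\section{Introduction}

When a moving heterogeneity destabilizes a medium, a front forms behind it, and a basic question is how far behind. For gradual heterogeneities this question arises in open flows, where it has been studied with matched asymptotics \cite{CC}. It also arises in ecology, where the heterogeneity is a shifting habitat and comparison methods give existence and uniqueness of forced waves \cite{BDNZ,HZ,BF}. A rigorous answer for the Allen-Cahn equation was given by Goh, Kaper, Scheel, and Vo \cite{GKSV}, using geometric singular perturbation theory. The purpose of this paper is to derive their theorems by elementary comparison arguments.

\paragraph{Allen-Cahn model equation}
Consider
\[
u_t=u_{xx}-\tanh(\eps(x-ct))\,u-u^3,\qquad \eps>0,\quad 0\le c<2.
\]
In the variable $\zeta=ct-x$, with $'=\rd/\rd\zeta$, a front moving with the ramp solves
\begin{equation}\label{e:tw}
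u''-cu'+\mu u-u^3=0,\qquad \mu(\zeta)=\tanh(\eps\zeta),\qquad u(-\infty)=0,\quad u(+\infty)=1.
\end{equation}
It corresponds to a heteroclinic orbit from $(0,0,-1)$ to $(1,0,1)$ of
\begin{equation}\label{e:sys}
u'=v,\qquad v'=cv-\mu u+u^3,\qquad \mu'=\eps(1-\mu^2),
\end{equation}
parameterized so that $\mu(0)=0$. We write $k=c/2$ throughout.

\subsection{Dynamic fronts, $c\in(0,2)$: the mechanism}

The function $w=\re^{-k\zeta}u$ satisfies $w''+(\mu-k^2-u^2)w=0$. Where $u$ is negligible and $\mu$ is close to $\mu_c=k^2$, this is nearly Airy's equation. Its solution that decays to the left changes sign shortly after $\mu$ passes $\mu_c$. The front is positive, so the term $u^2$ must become significant by the time this zero is reached. Before the zero, the factor $\re^{k\zeta}$ forces $u$ to grow exponentially, so the bound $u<1$ prevents $u^2$ from being significant much earlier. The interface should therefore lie at the zero, up to a bounded distance. Both halves of this reasoning will follow from the identity \eqref{e:W} below.

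\subsection{Main result for dynamic fronts}

As in \cite{GKSV}, the interface is defined by $\mu_\fr=\mu(\zeta_\fr)=\inf\{\mu: u>c/4\}$. Let $\Omega_0=2.338\ldots$ be the smallest positive zero of
\[
J_{-1/3}(2z^{3/2}/3)+J_{1/3}(2z^{3/2}/3)=3z^{-1/2}\Ai(-z);
\]
see \cite[\S9.6]{DLMF} for this identity.

\begin{Theorem}\label{t:1}
Let $c\in(0,2)$. For every $\eps>0$, system \eqref{e:sys} has exactly one heteroclinic orbit $\Gamma_\eps$ from $(0,0,-1)$ to $(1,0,1)$ with $u>0$. Along it, $u'>0$ and the manifolds $W^{\rm u}(0,0,-1)$ and $W^{\rm s}(1,0,1)$ intersect transversely. There are $\eps_0,C,\gamma>0$ such that, for $0<\eps\le\eps_0$,
\begin{equation}\label{e:mufr}
\left|\mu_\fr-\frac{c^2}{4}-\Omega_0\left(1-\frac{c^4}{16}\right)^{2/3}\eps^{2/3}\right|\le C\eps
\end{equation}
and
\begin{equation}\label{e:close}
\begin{aligned}
|u|+|v|&\le C\re^{-\gamma(\zeta_\fr-\zeta)} &&\text{for }\zeta\le\zeta_\fr,\\
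|u-\sqrt\mu|+|v|&\le C\bigl(\eps+\re^{-\gamma(\zeta-\zeta_\fr)}\bigr) &&\text{for }\zeta\ge\zeta_\fr.
\end{aligned}
\end{equation}
In particular, for any fixed $\tilde\delta>0$ and $\eps\to0$, the pair $(u,v)$ is exponentially close to $(0,0)$ for $\mu<c^2/4-\tilde\delta$ and $\mc{O}(\eps)$-close to $(\sqrt\mu,0)$ for $\mu>c^2/4+\tilde\delta$. The constants are uniform for $c$ in compact subsets of $(0,2)$.
\end{Theorem}

This contains the main result, Theorem 1, of \cite{GKSV}, where the remainder in \eqref{e:mufr} is $\mc{O}(\eps\ln\eps)$. The proof there, which to our knowledge is the only previous one, passes to projective coordinates, builds slow manifolds and their foliations, and applies the fold theorem of Krupa and Szmolyan \cite{KS}. The subsequent work \cite{GKS} on linear ramps follows the same construction at large speeds. None of these tools is needed here.

\begin{Remark}
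Several of our ingredients have earlier sources. Existence and uniqueness of forced waves are known for equations of Fisher-KPP type \cite{HZ,BF}, and the monotone iteration in Section \ref{s:set} is the method used by Hu and Zou \cite{HZ}. Testing against a positive solution is a classical route to uniqueness; see \cite{BO}. The idea of fitting a pulled front to a zero of a solution of the linearized equation is familiar from the formal argument of Brunet and Derrida \cite{BD}. For ramps, the reduction to Airy's equation by an exponential weight describes the tail of the front in \cite{GKS}, and an Airy inner solution gives a formal prediction of the interface for the complex Ginzburg-Landau equation in \cite{GKPR}. Our contribution is the two-sided estimate of Proposition \ref{p:key}, which locates the nonlinear interface with no matching step.
\end{Remark}

\subsection{Result for stationary fronts, $c=0$}

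Hastings and McLeod \cite{HM} proved that the second Painlev\'e equation $w_{\eta\eta}=\eta w+2w^3$ has a unique solution $w_\HM$ with $w_\HM(\eta)\to0$ as $\eta\to+\infty$ and $w_\HM(\eta)\sim\sqrt{-\eta/2}$ as $\eta\to-\infty$, and that this solution is positive. Following \cite{GKSV}, we state the result in the variable $\xi=-\zeta$ and set $u_\HM(\xi)=\sqrt2\,\eps^{1/3}w_\HM(\eps^{1/3}\xi)$.

\begin{Theorem}\label{t:2}
For $c=0$ and every $\eps>0$, system \eqref{e:sys} has exactly one heteroclinic orbit from $(0,0,-1)$ to $(1,0,1)$ with $u>0$, and this orbit is monotone and transverse. There are $\eps_0,C>0$ such that $u^*(\xi)=u(-\xi)$ satisfies
\begin{equation}\label{e:hm}
|u^*(\xi)-u_\HM(\xi)|\le C\eps^{5/3}\cosh(\eps^{1/3}\xi/2)\qquad\text{for all }\xi\in\R,\quad 0<\eps\le\eps_0.
\end{equation}
\end{Theorem}

Reversing the spatial direction exchanges stable and unstable manifolds and preserves transversality. Hence this contains Theorem 2 of \cite{GKSV}, which gives the error $\mc{O}(\eps^{2/3})$ on $|\xi|\le\rho\eps^{-1/3}$ for some small $\rho$. Painlev\'e layers of this kind also occur in Thomas-Fermi limits and in slow-fast Hamiltonian systems \cite{GP,KaS,SS}.

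\subsection{Outline}

Section \ref{s:set} constructs the front and proves transversality and uniqueness for all $c\in[0,2)$. Section \ref{s:airy} compares the front with an Airy function, and Section \ref{s:end} finishes the proof of Theorem \ref{t:1}. Section \ref{s:c0}, which depends only on Section \ref{s:set}, proves Theorem \ref{t:2}. Section \ref{s:disc} comments on sharpness and scope.

\section{Setup for traveling waves with $c\in[0,2)$}\label{s:set}

In this section $\eps>0$ is arbitrary.

\subsection{Existence and monotonicity}

\begin{Lemma}\label{l:ex}
Problem \eqref{e:tw} has a solution with $u'(\pm\infty)=0$ and
\begin{equation}\label{e:ap}
0<u<1\quad\text{and}\quad 0<u'\le4u\quad\text{on }\R,\qquad\qquad u'\ge cu\quad\text{on }(-\infty,0].
\end{equation}
\end{Lemma}

\begin{proof}
Write the equation as $Du=F(\zeta,u)$, where $D=-\partial_\zeta^2+c\partial_\zeta+4$ and $F=(4+\mu)u-u^3$. On $\R\times[0,1]$, the function $F$ is nondecreasing in both arguments and takes values in $[0,4]$. The Green's function of $D$ is $G(s)=\re^{ks-\omega|s|}/(2\omega)$ with $\omega=\sqrt{k^2+4}$. It satisfies $G>0$, $\int G=1/4$, and $|G'|\le4G$. Set
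\[
u_0=1,\qquad u_{n+1}=G*F(\cdot,u_n).
\]
By induction, each $u_n$ is nondecreasing and $0\le u_{n+1}\le u_n\le1$. The limit $u$ is nondecreasing and satisfies $u=G*F(\cdot,u)$, so it is a classical solution of the differential equation.

To see that $u\not\equiv0$, use $k<1$ to choose $a>0$ and an interval $I=[R-\pi/a,R]$ on which $\mu\ge k^2+2a^2$. The function $\underline u=a\,\re^{k(\zeta-R)}\sin(a(R-\zeta))$ vanishes on $\partial I$, and on $I$ it satisfies $0\le\underline u\le a<1$ and
\[
F(\cdot,\underline u)-D\underline u=(\mu-k^2-a^2-\underline u^2)\,\underline u\ge0.
\]
If $u_n\ge\underline u$ on $I$, then $D(u_{n+1}-\underline u)\ge0$ there, and the maximum principle gives $u_{n+1}\ge\underline u$ on $I$. Hence $u\ge\underline u$ on $I$, and $G>0$ yields $u>0$ on $\R$.

Letting $\zeta\to\pm\infty$ in $u=G*F$ shows that the limits $\ell_\pm$ of $u$ satisfy $\pm\ell_\pm=\ell_\pm^3$. Thus $\ell_-=0$ and $\ell_+=1$. From $u'=G'*F$ we get $u'\le4u$ and $u'(\pm\infty)=0$. From $u'=G*(\mu'u+F_uu')$ we get $u'>0$, and therefore $u<1$. Finally, $u'-cu$ vanishes at $-\infty$ and has derivative $u^3-\mu u>0$ for $\zeta\le0$.
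\end{proof}

From now on $u$ denotes this solution, and $\Gamma_\eps$ is the orbit $(u,u',\mu)$.

\subsection{Transversality and uniqueness}

\begin{Lemma}\label{l:ker}
Let $\sigma>0$ be a continuous function. If $p''-cp'+(\mu-u^2-\sigma)p=0$ on $\R$ and $p,p'\to0$ at $\pm\infty$, then $p\equiv0$.
\end{Lemma}

\begin{proof}
The Wronskian $H=\re^{-c\zeta}(p'u-pu')$ satisfies $H'=\re^{-c\zeta}\sigma up$. By \eqref{e:ap}, $\re^{-c\zeta}u$ and $\re^{-c\zeta}u'$ are bounded on $\R$, so $H(\pm\infty)=0$. If $p\not\equiv0$, we may change its sign so that $\{p>0\}$ has a component $(\alpha,\beta)$, possibly unbounded. Then $H(\alpha)\ge0\ge H(\beta)$, while $H'>0$ on $(\alpha,\beta)$. This is a contradiction.
\end{proof}

\begin{Proposition}\label{p:tr}
The manifolds $W^{\rm u}(0,0,-1)$ and $W^{\rm s}(1,0,1)$ intersect transversely along $\Gamma_\eps$, and no other orbit with $u>0$ connects these equilibria.
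\end{Proposition}

\begin{proof}
The eigenvalues at the two equilibria are $2\eps,\ k\pm\sqrt{k^2+1}$ and $-2\eps,\ k\pm\sqrt{k^2+2}$, so both manifolds are two-dimensional. If they are not transverse at a point of $\Gamma_\eps$, their common tangent plane contains a nonzero vector with zero $\mu$-component. The corresponding solution of the variational equation has the form $(p,p',0)$, decays at both ends, and satisfies $p''-cp'+(\mu-3u^2)p=0$. Lemma \ref{l:ker} with $\sigma=2u^2$ excludes this. If $\tilde u>0$ is another connecting solution, the lemma applies to $p=\tilde u-u$ with $\sigma=\tilde u(\tilde u+u)$ and gives $\tilde u=u$.
\end{proof}

\section{Comparison with the Airy function}\label{s:airy}

In this section and the next, $c$ lies in a compact subset of $(0,2)$ and $\eps$ is small. All constants and error terms are uniform in these parameters. Define $\zeta_c$, $b$, and $\zeta_*$ by
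\[
\mu(\zeta_c)=k^2,\qquad b^3=\mu'(\zeta_c)=\eps(1-k^4),\qquad \zeta_*=\zeta_c+\frac{\Omega_0}{b}-1,
\]
so that $0<\zeta_c<\zeta_*$. Let $r=k^2+b^3(\zeta-\zeta_c)-\mu$ be the gap between $\mu$ and its tangent line at $\zeta_c$. Since $-2\eps^2\le\mu''\le0$ on $[0,\infty)$,
\begin{equation}\label{e:r}
0\le r(\zeta)\le\eps^2(\zeta-\zeta_c)^2\qquad\text{for }\zeta\ge0.
\end{equation}
Our comparison function is
\[
\psi(\zeta)=\frac{\Ai(b(\zeta_c-\zeta))}{\Ai(b-\Omega_0)},\qquad\text{which solves}\qquad \psi''=(k^2-\mu-r)\psi,\quad \psi(\zeta_*)=1.
\]
Its first zero is $\zeta_*+1$. We use the following standard facts \cite[\S\S9.7, 9.9]{DLMF}. The function $\Ai$ is positive on $(-\Omega_0,\infty)$ and has a simple zero at $-\Omega_0$. As $t\to+\infty$, it decays faster than any exponential, and $\Ai'(t)/\Ai(t)\sim-\sqrt t$.

\begin{Lemma}\label{l:psi}
As $\eps\to0$, the following hold.
\begin{itemize}
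\item[(i)] $\psi'(\zeta_*)=-1+o(1)$, and $0<\psi(\zeta)\le C(1+\zeta_*-\zeta)$ for $\zeta\le\zeta_*$.
\item[(ii)] $\psi(0)=o(1)$ and $0<\psi'(0)/\psi(0)<k$.
\item[(iii)] $\int_0^{\zeta_*}r\psi^2\,\rd\zeta=o(1)$.
\end{itemize}
\end{Lemma}

\begin{proof}
The denominator of $\psi$ is $(1+o(1))\,b\Ai'(-\Omega_0)$. This gives the value of $\psi'(\zeta_*)$. Since $\Ai'$ is bounded on $[-\Omega_0,\infty)$, it also gives $|\psi'|\le C$ for $\zeta\le\zeta_*$, and (i) follows.

Next, $b\zeta_c$ is of order $\eps^{-2/3}$. Hence $\psi(0)=o(1)$ and $\psi'(0)/\psi(0)=(1+o(1))(b^3\zeta_c)^{1/2}$. Here $b^3\zeta_c=(1-k^4)\artanh k^2$ is independent of $\eps$, and it lies in $(0,k^2)$ because $\artanh t<t/(1-t^2)$ for $0<t<1$. This proves (ii).

By \eqref{e:r}, the integral in (iii) is at most $C\eps^2b^{-5}\int_{-\Omega_0}^\infty t^2\Ai(t)^2\,\rd t=\mc{O}(\eps^{1/3})$.
\end{proof}

\begin{Proposition}\label{p:key}
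There are $C,\kappa>0$, independent of $\eps$, such that
\[
u(\zeta)\le C\re^{-k(\zeta_*-\zeta)/2}\quad\text{for }\zeta\le\zeta_*,\qquad\text{and}\qquad u(\zeta_*)\ge\kappa.
\]
\end{Proposition}

\begin{proof}
Put $u_*=u(\zeta_*)$ and $w=\re^{k(\zeta_*-\zeta)}u/u_*$, so that $w''=(k^2-\mu+u^2)w$ and $w(\zeta_*)=1$. The Wronskian $W=w'\psi-w\psi'$ satisfies
\begin{equation}\label{e:W}
W=w\psi\left(\frac{u'}{u}-k-\frac{\psi'}{\psi}\right),\qquad W'=(r+u^2)\,w\psi\qquad\text{on }[0,\zeta_*].
\end{equation}
At $\zeta=0$ we have $2k\le u'/u\le4$ by \eqref{e:ap}, so Lemma \ref{l:psi}(ii) gives $0<W(0)\le4w(0)\psi(0)$. Since $r\ge0$, it follows that $W>0$ on $[0,\zeta_*]$. Thus $w/\psi$ increases on this interval to its final value $1$. In other words, $w\le\psi$, that is,
\begin{equation}\label{e:up}
u(\zeta)\le u_*\re^{-k(\zeta_*-\zeta)}\psi(\zeta)\qquad\text{for }0\le\zeta\le\zeta_*.
\end{equation}
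With $u_*<1$ and Lemma \ref{l:psi}(i), this proves the upper bound for $\zeta\ge0$. It extends to $\zeta\le0$, where $u\le u(0)\re^{c\zeta}$ by \eqref{e:ap}.

At the other endpoint, $u'>0$ and Lemma \ref{l:psi}(i) give $W(\zeta_*)\ge1-k-o(1)$. We now integrate $W'$, insert $w\le\psi$ and \eqref{e:up}, and apply Lemma \ref{l:psi}:
\begin{align*}
1-k-o(1)&\le4\psi(0)^2+\int_0^{\zeta_*}r\psi^2\,\rd\zeta+u_*^2\int_0^{\zeta_*}\re^{-2k(\zeta_*-\zeta)}\psi^4\,\rd\zeta\\
&\le o(1)+Cu_*^2\int_0^\infty\re^{-2ks}(1+s)^4\,\rd s.
\end{align*}
Since $0<k<1$, this bounds $u_*$ from below.
\end{proof}

\section{Behind the interface: completing the proof of Theorem \ref{t:1}}\label{s:end}

Once $u$ has reached the level $\kappa$, the maximum principle forces it toward $\sqrt\mu$.

\begin{Lemma}\label{l:right}
There are $C,\gamma>0$, independent of $\eps$, such that $|u-\sqrt\mu|+u'\le C(\eps+\re^{-\gamma(\zeta-\zeta_*)})$ for $\zeta\ge\zeta_*$.
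\end{Lemma}

\begin{proof}
On $[\zeta_*,\infty)$ set $g=\sqrt\mu$, $d=g-u$, and $Q=u(g+u)$. There $g\ge k$ and $u\ge\kappa$, so $\kappa k\le Q\le2$. Equation \eqref{e:tw} reads $u''-cu'=-Qd$, and hence
\[
-d''+cd'+Qd=cg'-g''=\mc{O}(\eps).
\]
Choose $\gamma\in(0,k/2]$ with $\gamma^2+c\gamma\le\kappa k$, and let $B=C_1\eps+\re^{-\gamma(\zeta-\zeta_*)}$. Then $-B''+cB'+QB\ge\kappa kC_1\eps$, which exceeds $|cg'-g''|$ for a large fixed $C_1$. Also $|d|\le B$ at $\zeta_*$ and at $+\infty$. The maximum principle gives $|d|\le B$ throughout. Integrating $(\re^{-c\zeta}u')'=-\re^{-c\zeta}Qd$ and using that $B$ decreases, we obtain
\[
u'(\zeta)=\int_\zeta^\infty\re^{-c(s-\zeta)}Q(s)d(s)\,\rd s\le\frac2cB(\zeta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Existence, monotonicity, transversality, and uniqueness are given by Lemma \ref{l:ex} and Proposition \ref{p:tr}. By Proposition \ref{p:key}, Lemma \ref{l:right}, and $\sqrt\mu\ge k$ on $[\zeta_*,\infty)$, there is an $L$, independent of $\eps$, with
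\[
u(\zeta_*-L)<k/2<u(\zeta_*+L).
\]
As $u$ is increasing and $k/2=c/4$, we have $|\zeta_\fr-\zeta_*|\le L$. Therefore $\zeta_\fr-\zeta_c=\Omega_0/b+\mc{O}(1)$, and \eqref{e:r} gives $r(\zeta_\fr)=\mc{O}(\eps^{4/3})$. Consequently
\[
\mu_\fr=k^2+b^3(\zeta_\fr-\zeta_c)-r(\zeta_\fr)=k^2+\Omega_0b^2+\mc{O}(\eps),
\]
which is \eqref{e:mufr}. Proposition \ref{p:key}, Lemma \ref{l:right}, and $0<v\le4u$ give \eqref{e:close} with $\zeta_*$ in place of $\zeta_\fr$. Since $u$ and $v$ are bounded, a shift by at most $L$ only changes $C$. Finally, $\mu'\le\eps$ and \eqref{e:mufr} show that $|\mu-k^2|>\tilde\delta$ implies $|\zeta-\zeta_\fr|\ge\tilde\delta/(2\eps)$ for small $\eps$. So \eqref{e:close} yields the closeness statements.
\end{proof}

\section{Stationary fronts: proof of Theorem \ref{t:2}}\label{s:c0}

Let $c=0$ and let $\eps$ be small. By Section \ref{s:set}, only \eqref{e:hm} remains to be shown. In this section $x=\eps^{1/3}\zeta$, primes denote $\rd/\rd x$, and
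\[
y(x)=\eps^{-1/3}u(\zeta),\qquad m(x)=\eps^{-2/3}\tanh(\eps^{2/3}x),\qquad Y(x)=\sqrt2\,w_\HM(-x).
\]
Then
\[
y''=(y^2-m)y,\qquad Y''=(Y^2-x)Y,\qquad 0<m'\le1,\qquad |m-x|\le\tfrac13\eps^{4/3}|x|^3.
\]
The function $Y$ is positive, tends to $0$ at $-\infty$, and satisfies $Y\sim\sqrt x$ at $+\infty$. We first need rough lower bounds on $y$.

\begin{Lemma}\label{l:low}
We have $y^2\ge m-5$ on $\R$, and $y\ge\re^{-20}$ on $[-1,\infty)$.
\end{Lemma}

\begin{proof}
Suppose $y(x)^2<m(x)-5$ at some $x$. Since $y$ increases and $m'\le1$, we then have $m-y^2>1$ on $[x-\pi,x]$. Sturm comparison with the sine function produces a zero of $y$, which is impossible. This proves the first bound, and in particular $y(7)\ge1$ for small $\eps$.

At any $x\ge-1$ with $y(x)\le1$, we have $y''\le3y(x)$ on $[x-1,x]$. Taylor's formula gives $0<y(x-1)\le\frac52y(x)-y'(x)$, so $(\ln y)'(x)\le\frac52$. As $y$ reaches $1$ no later than $x=7$, we conclude that $y(-1)\ge\re^{-20}$.
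\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Set $V=y^2+yY+Y^2-m$, $\mc{L}=-\partial_x^2+V$, $d=y-Y$, and $h=\cosh(x/2)$. Direct computation gives
\[
\mc{L}d=(m-x)Y,\qquad \mc{L}y=(yY+Y^2)y\ge Y^2y,\qquad \mc{L}h=(V-\tfrac14)h.
\]
In particular, $|\mc{L}d|\le C\eps^{4/3}h$. By Lemma \ref{l:low}, $V\ge\max\{-m,\,Y^2-5\}$. Hence there is a fixed $R>0$ such that $V\ge\frac12$ outside $[-1,R]$. On $[-1,R]$ we have $V\ge-5$, and $Y^2y$ has a positive lower bound independent of $\eps$. For a large fixed $A$, the positive function $\Phi=h+Ay$ therefore satisfies $\mc{L}\Phi\ge h/4$ on $\R$.

Since $d/\Phi\to0$ at $\pm\infty$, the maximum $M$ of $|d|/\Phi$ is attained at some $x_0$. For one choice of sign, the nonnegative function $M\Phi\pm d$ vanishes at $x_0$, so $\mc{L}(M\Phi\pm d)(x_0)\le0$. This gives $Mh(x_0)/4\le|\mc{L}d(x_0)|$, and thus $M\le C\eps^{4/3}$. Using $y\le Y+|d|$ and $Y\le Ch$, we obtain
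\[
|d|\le C\eps^{4/3}(h+Ay)\le C'\eps^{4/3}(h+|d|).
\]
For small $\eps$ the last term can be absorbed, leaving $|d|\le2C'\eps^{4/3}h$. Since $u^*(\xi)-u_\HM(\xi)=\eps^{1/3}d(-\eps^{1/3}\xi)$, this is \eqref{e:hm}.
\end{proof}

\section{Discussion}\label{s:disc}

The proof of \eqref{e:mufr} works unchanged when the threshold $c/4$ is replaced by any fixed level in $(0,c/2)$. Because $u'\le4u$, two distinct levels are crossed at values of $\mu$ that differ by at least a constant multiple of $\eps$. The remainder $\mc{O}(\eps)$ is therefore the best possible for an expansion that does not depend on the threshold.

Our arguments rely on the equation being scalar and the front being positive. They say nothing about the sign-changing fronts discussed in \cite{GKSV} or the patterned fronts of \cite{GKPR}, for which the geometric approach remains the natural one.

\end{document}
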